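\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\DY}{\mathrm{DY}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sr}{\mathrm{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\oR}{\overline{R}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{\Large\bf A short proof of the quantum Feigin--Frenkel theorem\\ in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

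\begin{document}
\maketitle

\begin{abstract}
Jing, Ko\v{z}i\'c, Molev and Yang proved that the center of the quantum affine
vertex algebra for $\gl_N$ is commutative, and found three algebraically
independent families of topological generators at the critical level.
We derive their theorem directly from the defining relations, without the fusion
procedure or the classical Feigin--Frenkel theorem. Commutativity is obtained
from the matrix transposition.
\end{abstract}

\section{Introduction}

The center of the affine vertex algebra of a simple Lie algebra consists of scalars
at every level but one. At the exceptional, critical, level it is a polynomial
algebra in infinitely many variables. This is the theorem of B.~Feigin and
E.~Frenkel~\cite{ff}; see also \cite{f}. In type $A$, generators were written down in
\cite{ct} and \cite{cm}, following the work of D.~Talalaev~\cite{t}. The book
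\cite{m2} surveys these constructions.

P.~Etingof and D.~Kazhdan~\cite{ek} deformed the affine vertex algebra of type $A$
to a quantum vertex algebra. For the Yang $R$-matrix one obtains the vacuum module
$\Vc_c$ at a level $c$ over the double Yangian for $\gl_N$. Its center was determined by
N.~Jing, S.~Ko\v{z}i\'c, A.~Molev and F.~Yang~\cite[Sec.~4.4]{jkmy}. At the critical
level $c=-N$ it is commutative, and each of three explicit families
$\Phi_m^{(r)}$, $\Psi_m^{(r)}$, $\Theta_m^{(r)}$ is algebraically independent and
generates it topologically.

The proof in \cite{jkmy} constructs central elements by the fusion procedure and crossing
symmetry, and reaches the third family through an identity for Manin matrices~\cite{cf}.
Generation is deduced from the Feigin--Frenkel theorem. Commutativity needs a further
$R$-matrix argument, either the one for Bethe subalgebras~\cite{ks} or the construction of
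central elements in a completed double Yangian. Such methods have since been
applied to other types and to superalgebras \cite{bjk}, \cite{bk}; see also \cite{yj}.

Here we prove the full theorem (Theorem~\ref{thm:main}) with none of these tools.
There are three points.

First, a companion matrix shows that the leading term, or \emph{symbol}, of any central
element is a polynomial in the coefficients of a characteristic polynomial.
This is all we need to know about the size of the center.

Second, such a polynomial does not change under transposition, while the commutator of two
transposition-invariant elements changes sign. Hence central elements fixed by
transposition commute, and no commutation relation between the generators has to be
computed. This is Gelfand's trick~\cite{g}, which we have not seen applied
to this center before.

Third, the symmetrizer and the anti-symmetrizer both make the action of the Yangian linear
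in a sum of permutations. Centrality then reduces to the identity
$1/x-1/y=(y-x)/xy$, and the same partial trace that occurs in this calculation gives the
third family.

The generators themselves, their expression by difference operators and the $h$-adic
approximation argument come from \cite{jkmy}; other known ingredients are credited where
they appear. We prove every statement that we take from that paper, including the flatness
of $\Vc_c$, and at the end we also recover the center at the noncritical levels.
The quantum immanants and the central elements of the completed double Yangian
constructed in \cite{jkmy} are not needed for the theorem, and we do not treat them.

\section{Vacuum module and its center}

The level $c\in\CC$ is arbitrary in this section. After fixing the definitions, we
find the constraints satisfied by all central elements.

\subsection{Double Yangian and vacuum module}

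We work over $\CC[[h]]$. Let $e_{ij}$ be the matrix units of $\End\CC^N$. In a tensor
product of copies of this algebra, subscripts specify the copies on which a matrix acts or
over which a trace is taken. The operator $P_{ab}$ swaps the copies $a$ and $b$, so that
$\tr_aP_{ab}=1$. Put
\[
R(u)=1-hPu^{-1},\qquad \oR(u)=g(u/h)R(u),
\]
where $g(u)=1+N^{-1}u^{-1}+\cdots$ is the series in $u^{-1}$ determined by
$g(u+N)=g(u)(1-u^{-2})$. Then
\begin{equation}\label{inv}
\oR(x)^{-1}=g(x/h+N)^{-1}\,(1+hPx^{-1}).
\end{equation}

The double Yangian $\DY_c$ has generators $t_{ij}^{(\pm r)}$ with $1\leqslant i,j\leqslant N$
and $r\geqslant1$. Collect them into the matrices
\[
L(z)=\sum_{i,j,r}e_{ij}\otimes t_{ij}^{(r)}z^{-r},\qquad
L^+(u)=\sum_{i,j,r}e_{ij}\otimes t_{ij}^{(-r)}u^{r-1},
\]
and set $T(z)=1+hL(z)$, $T^+(u)=1-hL^+(u)$. The relations are
\begin{align}
R_{12}(u-v)\,T_1(u)\,T_2(v)&=T_2(v)\,T_1(u)\,R_{12}(u-v),\label{rtt}\\
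R_{12}(u-v)\,T^+_1(u)\,T^+_2(v)&=T^+_2(v)\,T^+_1(u)\,R_{12}(u-v),\label{rttp}\\
\oR_{01}(z-u+hc/2)\,T_0(z)\,T^+_1(u)&=T^+_1(u)\,T_0(z)\,\oR_{01}(z-u-hc/2).\label{mix}
\end{align}
Denominators are cleared in the first two, and the last is expanded in powers of $z^{-1}$.
Each relation is written in terms of $L$ and $L^+$ and divided by $h^2$.
Modulo $h$, the last two become
\begin{align}
(u-v)\,[L_1^+(u),L_2^+(v)]&=-[P_{12},L_1^+(u)+L_2^+(v)],\label{clp}\\
[L_0(z),L_1^+(u)]&=\frac{[P_{01},L_1^+(u)-L_0(z)]}{z-u}+\frac{c\,(P_{01}-1/N)}{(z-u)^2}.
\label{clmix}
\end{align}
These are relations of $\widehat{\gl}_N$ at the level $c$, with $t_{ij}^{(-r)}$ and
$t_{ij}^{(r)}$ in the roles of $E_{ij}t^{-r}$ and $E_{ij}t^{r-1}$.
Write $\g_-=t^{-1}\gl_N[t^{-1}]$.

Let $\Y^+$ be the $h$-adic completion of the algebra defined by the generators
$t_{ij}^{(-r)}$ and the relation \eqref{rttp}. The \emph{vacuum module} $\Vc_c$ is obtained
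by factoring $\DY_c$ by the left ideal generated by the coefficients of $L(z)$ and
completing $h$-adically. The class of $1$ is denoted by $\vac$.

Two consequences of the relations will be used throughout. Let
\[
W=T_1^+(u_1)\cdots T_m^+(u_m),
\]
and let $W'$ be this product with the factors number $a$ and $a+1$ in the opposite order.
By \eqref{rttp},
\begin{equation}\label{swap}
(u_a-u_{a+1}-hP_{a,a+1})\,W=W'\,(u_a-u_{a+1}-hP_{a,a+1}).
\end{equation}
If $w$ is a vector with $T(z)w=w$, then $m$ applications of \eqref{mix} give
\begin{equation}\label{act}
T_0(z)\,Ww=\Fc\,W\,\Gc\,w,
\end{equation}
where, with $x_a=z-u_a+hc/2$ and $y_a=x_a-hc$,
\[
\Fc=\oR_{01}(x_1)^{-1}\cdots\oR_{0m}(x_m)^{-1},\qquad
\Gc=\oR_{0m}(y_m)\cdots\oR_{01}(y_1).
\]
Every monomial in the $t_{ij}^{(-r)}$, multiplied by a suitable power of $h$, is a linear
combination of coefficients of the products $W$. So $\CC[[h]]$-linear maps into a
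topologically free module can be compared by evaluating them on these products.

The following proposition is part of the construction of the quantum vertex algebra.
We use evaluation homomorphisms as in \cite{n}, and then the argument given for
$\mathfrak{sl}_N$ in \cite[Sec.~2.1]{ek}.

\begin{prop}\label{prop:flat}
The module $\Y^+$ is topologically free, $\Y^+/h\Y^+=\U(\g_-)$, and $v\mapsto v\vac$ is an
isomorphism $\Y^+\to\Vc_c$.
\end{prop}

\begin{proof}
The quotient is $\U(\g_-)$ by \eqref{clp}, so ordered monomials span $\Y^+$ topologically.
For nonzero numbers $a_1,\dots,a_n$ there is a homomorphism
\[
\Y^+\to\U(\gl_N)^{\otimes n}[[h]],\qquad
T^+(u)\mapsto\prod_{k=1}^n\Big(1+\frac{hE^{[k]}}{u-a_k}\Big),
\]
where $E^{[k]}=[E_{ij}]$ has entries in the $k$-th factor; see \cite[Ch.~1]{m1}.
Modulo $h$ it sends $E_{ij}t^{-r}$ to $\sum_ka_k^{-r}E_{ij}^{[k]}$. These reductions
separate the elements of $\U(\g_-)$. Indeed, for an element of degree $n$, the top-degree
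part of the image has as its $\gl_N^{\otimes n}$-component the polarization of the
top-degree part of the element, which is a nonzero polynomial in the $a_k^{-1}$.
The targets have no torsion, so a relation between ordered monomials can be divided there
by the common power of $h$ in its coefficients and then reduced modulo $h$. Hence no
nontrivial relation exists.

Solving \eqref{mix} for $L_0(z)L_1^+(u)$ gives a rule for moving $L$ to the right of $L^+$.
Thus $\Y^+\to\Vc_c$ is onto. Together with $L(z)1=0$, the same rule defines operators
$t_{ij}^{(r)}$ on the free algebra generated by the $t_{ij}^{(-r)}$, and \eqref{act} holds
there with $w=1$. Let $R=R_{a,a+1}(u_a-u_{a+1})$, and let $\Fc'$, $\Gc'$ be the analogues of
$\Fc$, $\Gc$ for $W'$. The Yang--Baxter equation gives $R\Fc=\Fc'R$ and $R\Gc=\Gc'R$, whence
\[
T_0(z)\,(RW-W'R)=\Fc'\,(RW-W'R)\,\Gc .
\]
So the operators descend to $\Y^+$. With a second auxiliary copy $\bar0$ we have
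$T_0(z)T_{\bar0}(\bar z)W=\Fc_{\bar0}\Fc_0W\Gc_0\Gc_{\bar0}$. By the Yang--Baxter equation,
moving $R_{0\bar0}(z-\bar z)$ through this expression from left to right interchanges the
two $\Fc$'s and the two $\Gc$'s. This is \eqref{rtt}. Thus $\Y^+$ is a $\DY_c$-module with
$L(z)1=0$, and we get a left inverse $\Vc_c\to\Y^+$.
\end{proof}

From now on $\Vc_c$ is identified with $\Y^+$.

\subsection{The center as a subalgebra of $\Y^+$}

The vertex operators on $\Vc_c$ are given by \cite[(2.10)]{ek}:
\begin{equation}\label{vo}
Y(W\vac,z)=T_1^+(z+u_1)\cdots T_m^+(z+u_m)\,
T_m(z+u_m+hc/2)^{-1}\cdots T_1(z+u_1+hc/2)^{-1}.
\end{equation}
As in \cite{jkmy}, the \emph{center} $\z(\Vc_c)$ consists of those $w$ for which
$Y(v,z)w$ has no negative powers of $z$, whatever $v\in\Vc_c$. Its product is
$v\cdot w=Y(v,z)w|_{z=0}$. The word \emph{central} will always refer to $\z(\Vc_c)$.

\begin{lem}\label{lem:center}
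We have $\z(\Vc_c)=\{w\mid T(z)w=w\}$. This is a closed subalgebra of $\Y^+$, and its
product is that of $\Y^+$. If $hw$ is central, then so is $w$.
\end{lem}

\begin{proof}
If $w$ is central, then $T^+(z)T(z+hc/2)^{-1}w$ has no negative powers of $z$.
After multiplication by $T^+(z)^{-1}$, the same holds for
$T(z+hc/2)^{-1}w=w+O(z^{-1})$. Hence $T(z)w=w$.

Conversely, let $T(z)w=w$. By \eqref{vo}, $Y(v,z)w$ is a Taylor series with constant term
$vw$ for every $v$. By \eqref{act}, $T(z)(vw)=(T(z)v)\,w$, so the center is closed under
multiplication. The other claims hold because $T(z)$ is $\CC[[h]]$-linear and $\Y^+$ is
topologically free.
\end{proof}

In particular, a shift $u\mapsto u+ah$ with $a\in\CC$ preserves the series in $u$ with
central coefficients.

\subsection{Symbols of central elements}

Write $\overline w\in\U(\g_-)$ for the reduction of $w\in\Y^+$ modulo $h$. If $w=h^kw'$ with
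$\overline{w'}\ne0$, the \emph{symbol} $\sigma(w)\in\Sr(\g_-)$ is the top-degree part of
$\overline{w'}$ for the standard filtration of the enveloping algebra. It is homogeneous,
and $\sigma(vw)=\sigma(v)\sigma(w)$.

Let $X(u)$ be the matrix $L^+(u)$ with each generator replaced by its symbol. We view
$\Sr(\g_-)$ as the algebra of polynomial functions of $X(u)\in\gl_N[[u]]$. Let
$\phi_m(u)$, $\psi_m(u)$ and $\theta_m(u)$ be the elementary, complete and power sum
symmetric functions of degree $m$ in the eigenvalues of $X(u)$. Their coefficients of $u^r$
are denoted by $\phi_m^{(r)}$, $\psi_m^{(r)}$ and $\theta_m^{(r)}$. Let $I$ be the
subalgebra generated by the $\phi_m^{(r)}$.

The next proposition rests on the type $A$ case of a known description of the invariants of
current algebras \cite{rt}, \cite[Sec.~3.4]{f}. In this type the usual argument with a Kostant
slice takes a few lines.

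\begin{prop}\label{prop:symb}
Each of the families $\phi_m^{(r)}$, $\psi_m^{(r)}$, $\theta_m^{(r)}$ with
$1\leqslant m\leqslant N$ and $r\geqslant0$ freely generates $I$. The symbol of any nonzero
central element lies in $I$.
\end{prop}

\begin{proof}
The $\phi_m^{(r)}$ take arbitrary values on companion matrices, so they are algebraically
independent. The three kinds of symmetric functions of degrees $1,\dots,N$ are related by
invertible polynomial substitutions, and hence so are the three families of coefficients.

By \eqref{clmix} and induction on the degree, the operators $t_{ij}^{(r)}$ preserve the
filtration of $\U(\g_-)$ and induce the derivations of $\Sr(\g_-)$ given by
\[
L_0(z)\,X_1(u)=\frac{[P_{01},X_1(u)]}{z-u}.
\]
In other words, $t_{ij}^{(r+1)}$ acts as the vector field $X(u)\mapsto[e_{ji}u^r,X(u)]$.
By Lemma~\ref{lem:center}, these vector fields annihilate the symbol $f$ of a central element.
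For some $n$ the function $f$ depends only on $X$ modulo $u^n$. It is therefore invariant
under conjugation by the connected group $\mathrm{GL}_N\big(\CC[u]/(u^n)\big)$.

Fix a nonzero vector $\xi\in\CC^N$, and let $B$ be the matrix with columns
$\xi,X\xi,\dots,X^{N-1}\xi$. For $X$ in a dense open set, $B$ is invertible at $u=0$ and so
belongs to this group. Then $B^{-1}XB$ is the companion matrix of the characteristic polynomial
of $X$, whose entries are $0$, $1$ and $\pm\phi_m(u)$. Thus $f(X)=f(B^{-1}XB)$ agrees with an
element of $I$ on a dense set, and so everywhere.
\end{proof}

The assignment $t_{ij}^{(-r)}\mapsto t_{ji}^{(-r)}$ extends to a $\CC[[h]]$-linear
anti-automorphism $w\mapsto w^*$ of $\Y^+$. Indeed, applying it to \eqref{rttp} and transposing
both copies of $\End\CC^N$ interchanges the two sides. On symbols it acts by
$\sigma(w^*)(X)=\sigma(w)(X^t)$.

\begin{cor}\label{cor:gelfand}
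Any two central elements fixed by $*$ commute.
\end{cor}

\begin{proof}
Their commutator $w$ is central and $w^*=-w$. If $w\ne0$, its symbol is a nonzero element of $I$
which changes sign under $X\mapsto X^t$. But $X$ and $X^t$ have the same characteristic polynomial.
\end{proof}

\begin{lem}\label{lem:gen}
Let $w_1,w_2,\dots$ be central elements not divisible by $h$. Suppose that their symbols freely
generate an algebra which contains the symbol of every nonzero central element. Then each central
element is, in a unique way, an $h$-adically convergent $\CC[[h]]$-linear combination of ordered
monomials in the $w_i$.
\end{lem}

\begin{proof}
The ordered monomials have linearly independent symbols, so they are linearly independent
modulo $h$. This gives uniqueness. Let $w$ be central. If $\overline w\ne0$, subtract a
$\CC$-linear combination of ordered monomials of the same degree and with the same symbol.
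The result is central and its reduction has smaller degree. After finitely many steps we are left
with an element $hw'$, and $w'$ is central by Lemma~\ref{lem:center}. Repeat with $w'$.
\end{proof}

\section{Invariants at the critical level}

We now construct central elements, treating the symmetrizer $H^{(m)}$ and the anti-symmetrizer
$A^{(m)}$ on $(\CC^N)^{\otimes m}$ together. Fix $\ep=\pm1$, and let $S=S^{(m)}$ be $H^{(m)}$ for
$\ep=1$ and $A^{(m)}$ for $\ep=-1$. These idempotents satisfy $P_{ab}S=SP_{ab}=\ep S$ and
\begin{equation}\label{coset}
(m+1)\,S^{(m+1)}=\Big(1+\ep\sum_{a=1}^mP_{a,m+1}\Big)S^{(m)}.
\end{equation}
Denote by $Q=Q_m$ the product $SW$ at $u_a=u+\ep(a-1)h$, and set
\[
\tau_m(u)=\tr_{1,\dots,m}Q_m,\qquad \tau_0(u)=1 .
\]
The following properties are familiar for the Yangian; cf.\ \cite[Ch.~1]{m1} and
\cite[Sec.~7]{mtv}.

\begin{lem}\label{lem:sym}
The series $\tr_{1,\dots,m}SW$ is symmetric in $u_1,\dots,u_m$, and its coefficients are fixed
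by $*$. Moreover, $QP_{ab}=\ep Q$ for $1\leqslant a<b\leqslant m$, so that $Q=QS$.
\end{lem}

\begin{proof}
Multiply \eqref{swap} by $S$, take the trace and cancel the factor $u_a-u_{a+1}-\ep h$, which is
not a zero divisor. This gives $\tr SW=\tr SW'$. Conjugation by $P_{a,a+1}$ turns $W'$ into $W$
with $u_a$ and $u_{a+1}$ interchanged, so the series is symmetric. Since $S^t=S$, its image under
$*$ is $\tr S\,T_m^+(u_m)\cdots T_1^+(u_1)$. After renumbering the copies, this is the original
series with the variables reversed.

For $u_a-u_{a+1}=-\ep h$, relation \eqref{swap} gives $2Q=SW'(1+\ep P_{a,a+1})$.
Hence $QP_{a,a+1}=\ep Q$ for all $a$.
\end{proof}

Put $\Pi=P_{01}+\dots+P_{0m}$; this operator commutes with $S$. As is well known from
\cite{krs}, products of Yang $R$-matrices become linear in $\Pi$ on symmetric and exterior powers.
We need the following form of this fact.

\begin{lem}\label{lem:lin}
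At any level, with $u_a=u+\ep(a-1)h$,
\begin{equation}\label{lin}
T_0(z)\,Q\vac=\gamma\,\Big(1+\frac{h\Pi}{x_m}\Big)\,Q\,\Big(1-\frac{h\Pi}{y_1}\Big)\vac,
\qquad \gamma=\prod_{a=1}^m\frac{g(y_a/h)}{g(x_a/h+N)}.
\end{equation}
\end{lem}

\begin{proof}
For distinct $a,b\geqslant1$ we have $SP_{0b}P_{0a}=SP_{ab}P_{0b}=\ep SP_{0b}$.
Since $x_{a-1}=x_a+\ep h$ and $y_{a+1}=y_a-\ep h$, it follows that
\begin{align*}
S\Big(1+\frac{h}{x_{a-1}}\sum_{b<a}P_{0b}\Big)\Big(1+\frac{hP_{0a}}{x_a}\Big)
&=S\Big(1+\frac{h}{x_a}\sum_{b\leqslant a}P_{0b}\Big),\\
S\Big(1-\frac{h}{y_{a+1}}\sum_{b>a}P_{0b}\Big)\Big(1-\frac{hP_{0a}}{y_a}\Big)
&=S\Big(1-\frac{h}{y_a}\sum_{b\geqslant a}P_{0b}\Big).
\end{align*}
By \eqref{inv} and induction, $S\Fc$ and $S\Gc$ equal $(1+h\Pi/x_m)S$ and $S(1-h\Pi/y_1)$, up to
scalar factors whose product is $\gamma$. Now multiply \eqref{act} by $S$ and use $Q=QS$.
\end{proof}

\begin{thm}\label{thm:inv}
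If $c=-N$, then the coefficients of $\tau_m(u)$ are central for all $m$ and both values of $\ep$.
\end{thm}

\begin{proof}
At this level $y_a=x_a+hN$, so $\gamma=1$ and
\begin{equation}\label{diff}
y_1-x_m=h\big(N+\ep(m-1)\big).
\end{equation}
Fix $a$, and let $Q'=P_{0a}QP_{0a}$ be $Q$ with the copy $a$ renamed as $0$. It acts trivially on
the copy $a$, and $Q'P_{0b}=\ep Q'$ for $b\ne a$ by Lemma~\ref{lem:sym}. Hence
$\tr_aP_{0a}Q=\tr_aQP_{0a}=Q'$ and
\[
\tr_aP_{0a}Q\Pi=Q'\,\tr_a(P_{0a}\Pi)=Q'\Big(N+\sum_{b\ne a}P_{0b}\Big)=\big(N+\ep(m-1)\big)Q'.
\]
Take the remaining traces and sum over $a$. With $K_m=\tr_{1,\dots,m}\Pi Q$ we obtain
\[
\tr_{1,\dots,m}Q\Pi=K_m,\qquad \tr_{1,\dots,m}\Pi Q\Pi=\big(N+\ep(m-1)\big)K_m .
\]
By \eqref{diff}, the trace of \eqref{lin} is therefore
\[
T_0(z)\,\tau_m(u)\vac=\tau_m(u)\vac
+h\Big(\frac1{x_m}-\frac1{y_1}-\frac{y_1-x_m}{x_my_1}\Big)K_m\vac=\tau_m(u)\vac. \qedhere
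\]
\end{proof}

The matrix $K_m$ obeys a recursion of the Cayley--Hamilton--Newton type \cite{iop}, \cite{cf},
which yields one more family.

\begin{cor}\label{cor:pow}
If $c=-N$, then the coefficients of
\[
\pi_m(u)=\tr\,T^+(u)\,T^+(u-h)\cdots T^+(u-hm+h)
\]
are central for all $m\geqslant1$.
\end{cor}

\begin{proof}
Take $\ep=-1$. As $Q_m$ commutes with permutations, the $m$ terms of $\Pi$ contribute equally to
$K_m$. So $K_m=m\,\tr_{1,\dots,m-1}Q_m$ as an $N\times N$ matrix, and $\tr K_m=m\,\tau_m(u)$.
Multiply \eqref{coset} on the right by $T_1^+(u)\cdots T_{m+1}^+(u-hm)$ and take the trace over the
first $m$ copies:
\[
K_{m+1}=\big(\tau_m(u)-K_m\big)\,T^+(u-hm),\qquad K_0=0.
\]
Iterating and taking the trace gives
\[
m\,\tau_m(u)=\sum_{k=1}^m(-1)^{k-1}\,\tau_{m-k}(u)\,\pi_k(u-hm+hk).
\]
The last term is $\pm\pi_m(u)$, so the claim follows by induction from Theorem~\ref{thm:inv} and
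Lemma~\ref{lem:center}.
\end{proof}

\section{Generators of the center}

It remains to combine these invariants into elements with the right symbols. The three series
of \cite{jkmy}, which a priori have coefficients in $\Y^+[h^{-1}]$, are
\begin{align*}
\Phi_m(u)&=h^{-m}\sum_{k=0}^m(-1)^k\binom{N-k}{m-k}
\tr_{1,\dots,k}A^{(k)}\,T_1^+(u)\cdots T_k^+(u-hk+h),\\
\Psi_m(u)&=h^{-m}\sum_{k=0}^m(-1)^k\binom{N+m-1}{m-k}
\tr_{1,\dots,k}H^{(k)}\,T_1^+(u-hk+h)\cdots T_k^+(u),\\
\Theta_m(u)&=h^{-m}\sum_{k=0}^m(-1)^k\binom{m}{k}\,\pi_k(u),
\end{align*}
where $\pi_0(u)=N$. Let $\Phi_m^{(r)}$, $\Psi_m^{(r)}$ and $\Theta_m^{(r)}$ be their coefficients
of $u^r$.

\begin{prop}\label{prop:fam}
The elements $\Phi_m^{(r)}$, $\Psi_m^{(r)}$ and $\Theta_m^{(r)}$ belong to $\z(\Vc_{-N})$.
For $1\leqslant m\leqslant N$ they are not divisible by $h$, and their symbols are
$\phi_m^{(r)}$, $\psi_m^{(r)}$ and $\theta_m^{(r)}$, respectively.
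\end{prop}

\begin{proof}
We use the difference operator of \cite{t} and \cite{jkmy}, acting on matrix-valued series by
\[
(\nabla f)(u)=\frac{f(u)-T^+(u)f(u-h)}{h}=\frac{f(u)-f(u-h)}{h}+L^+(u)f(u-h).
\]
It preserves the series with coefficients in $\Y^+$ and reduces to $\partial_u+L^+(u)$ modulo $h$.
Let $\nabla_a$ be this operator formed with $T_a^+(u)$. We claim that
\begin{equation}\label{nabla}
\begin{gathered}
\Phi_m(u)=\tr_{1,\dots,m}A^{(m)}\nabla_1\cdots\nabla_m1,\qquad
\Psi_m(u)=\tr_{1,\dots,m}H^{(m)}\nabla_1\cdots\nabla_m1,\\
\Theta_m(u)=\tr\nabla^m1.
\end{gathered}
\end{equation}
The last formula is the binomial theorem. For the other two, expand
\[
h^m\,\nabla_1\cdots\nabla_m1=\sum_{k=0}^m(-1)^k\sum_{a_1<\dots<a_k}
T^+_{a_1}(u)\cdots T^+_{a_k}(u-hk+h).
\]
Under the trace with $S^{(m)}$, the indices $a_1,\dots,a_k$ may be renumbered as $1,\dots,k$.
By \eqref{coset}, $\tr_{j+1}S^{(j+1)}=\frac{N+\ep j}{j+1}\,S^{(j)}$. Thus the $k$-th term is
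$(-1)^k\tr_{1,\dots,k}S^{(k)}T_1^+(u)\cdots T_k^+(u-hk+h)$ multiplied by
\[
\binom mk\prod_{j=k}^{m-1}\frac{N+\ep j}{j+1},
\]
which equals $\binom{N-k}{m-k}$ for $\ep=-1$ and $\binom{N+m-1}{m-k}$ for $\ep=1$.
In the second case Lemma~\ref{lem:sym} lets us reverse the order of the arguments.
This proves \eqref{nabla}.

Hence all three series have coefficients in $\Y^+$. After multiplication by $h^m$ they are linear
combinations of the series $\tau_k(u)$, $\tau_k(u-hk+h)$ and $\pi_k(u)$, respectively, with
$\ep=-1$ in the first case and $\ep=1$ in the second. So their coefficients are central by
Theorem~\ref{thm:inv}, Corollary~\ref{cor:pow} and Lemma~\ref{lem:center}.

Modulo $h$, the terms of \eqref{nabla} involving a derivative have degree less than $m$.
The parts of degree $m$ are
\[
\tr A^{(m)}X(u)^{\otimes m}=\phi_m(u),\qquad
\tr H^{(m)}X(u)^{\otimes m}=\psi_m(u),\qquad \tr X(u)^m=\theta_m(u).
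\]
For $m\leqslant N$ their coefficients are nonzero by Proposition~\ref{prop:symb}.
\end{proof}

We arrive at the main theorem of \cite{jkmy}.

\begin{thm}\label{thm:main}
The algebra $\z(\Vc_{-N})$ is commutative. Each of the three families $\Phi_m^{(r)}$,
$\Psi_m^{(r)}$, $\Theta_m^{(r)}$, where $1\leqslant m\leqslant N$ and $r\geqslant0$, is
algebraically independent over $\CC[[h]]$ and generates $\z(\Vc_{-N})$ topologically.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:symb} and \ref{prop:fam}, Lemma~\ref{lem:gen} applies to each family.
So the ordered monomials in any one of them form a topological basis of the center.
The elements $\Phi_m^{(r)}$ are fixed by $*$ by Lemma~\ref{lem:sym}, and so they commute by
Corollary~\ref{cor:gelfand}. Hence the center is commutative, and each family identifies it with
the $h$-adic completion of a polynomial algebra over $\CC[[h]]$.
\end{proof}

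\begin{remark}
The proof of Proposition~\ref{prop:symb} applies to any vector of $\U(\g_-)$ annihilated by
$\gl_N[t]$. So the reductions modulo $h$ of each family freely generate the classical center at the
critical level. The Feigin--Frenkel theorem for $\gl_N$, in the form of \cite{cm} and \cite{ct},
is thus a consequence of the argument.
\end{remark}

The same lemmas settle the remaining levels. For $\ep=-1$ the series $\tau_N(u)$ is the quantum
determinant of $T^+(u)$. Write it as $1-h\sum_{r\geqslant0}d_ru^r$, so that
$\overline{d_r}=\sum_iE_{ii}t^{-r-1}$.

\begin{prop}
If $c\ne-N$, then $\z(\Vc_c)$ is commutative, and $d_0,d_1,\dots$ are algebraically independent
topological generators.
\end{prop}

\begin{proof}
Take $\ep=-1$ and $m=N$ in \eqref{lin}. Since $A^{(N+1)}=0$, formula \eqref{coset} gives
$\Pi A^{(N)}=A^{(N)}$, so $T_0(z)$ multiplies $Q\vac$ by the scalar $\gamma\,(1+h/x_N)(1-h/y_1)$.
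We have
\[
g(u)\,g(u+1)\cdots g(u+N-1)=(1-u^{-1})^{-1},
\]
because both sides lie in $1+u^{-1}\CC[[u^{-1}]]$ and acquire the factor $1-u^{-2}$ under
$u\mapsto u+1$. Hence $\gamma=(1-h/y_1)^{-1}(1+h/x_N)^{-1}$, and the $d_r$ are central.

By \eqref{clp} and \eqref{clmix}, $\Vc_c/h\Vc_c$ is the vacuum module of level $c$ over
$\widehat{\gl}_N$. It is the tensor product of the polynomial algebra in the $\overline{d_r}$ and
the vacuum module over $\widehat{\mathfrak{sl}}_N$. For $c\ne-N$, the only vectors of the latter
annihilated by $\mathfrak{sl}_N[t]$ are the multiples of the vacuum, as the Sugawara grading
operator kills them; see \cite[Prop.~3.3.3]{f}. So Lemma~\ref{lem:gen} applies to the $d_r$.
They commute by Lemma~\ref{lem:sym} and Corollary~\ref{cor:gelfand}.
\end{proof}

\end{document}
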